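\documentclass{article}
\usepackage{amsmath, amsthm, amsfonts}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\pa{\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Optimal duality estimates in mixed Lebesgue norms and bounds for
reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We find all pairs $(r,p)$, $p>1$, for which the duality estimate for
$\pa_t u=\Delta_x(Mu)$ holds in $L^r_tL^p_x$ for every measurable coefficient
$a\le M\le b$. With $k=(\sqrt b-\sqrt a)/(\sqrt b+\sqrt a)$, the condition is
$k^2(p-1)(\max\{p,r\}-1)<1$, in every dimension and every bounded domain. On
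the critical curve $k^2(p-1)(r-1)=1$, $r>p$, we prove an estimate of weak type
in time. The constants do not depend on the domain or the dimension. We also
treat forcing terms and deduce bounds for the systems of reversible chemistry.
\end{abstract}

\section{Introduction}

Consider $n$ chemical species with concentrations $a_i(t,x)\ge0$ and diffusion
rates $d_i>0$, confined in a bounded domain $\Omega\subset\R^N$. If they take
part in one reversible reaction, the mass action law gives
\begin{equation}\label{rd}
\pa_t a_i-d_i\Delta_x a_i=(\beta_i-\alpha_i)
\Big(l_1\prod_{j=1}^n a_j^{\alpha_j}-l_2\prod_{j=1}^n a_j^{\beta_j}\Big),
\qquad i=1..n,
\end{equation}
with homogeneous Neumann conditions. When the reaction conserves a mass
$u=\sum c_ia_i$ with $c_i>0$, this mass solves the case $f=0$ of
\begin{equation}\label{eq}
\left\{
\begin{aligned}
&\pa_t u-\Delta_x(Mu+f)=0 &&\text{on }\Omega_T:=[0,T]\times\Omega,\\
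&u(0,\cdot)=u_0 &&\text{on }\Omega,\\
&\nabla_x(Mu+f)\cdot\nu=0 &&\text{on }[0,T]\times\pa\Omega.
\end{aligned}\right.
\end{equation}
Here $M(t,x)$ is an average of the $d_i$. All that is known \emph{a priori} is
that it is measurable and that, for two constants $a<b$,
\begin{equation}\label{Mb}
0<a\le M(t,x)\le b<+\infty .
\end{equation}
This paper determines the spaces $L^r_tL^p_x:=L^r(0,T;L^p(\Omega))$ in which
(\ref{Mb}) alone controls $u$.

Throughout, $p'$ is the conjugate exponent of $p$, and $\Delta_x$ is the
Neumann Laplacian defined by the form $\int|\nabla_x\varphi|^2$ on
$H^1(\Omega)$. For $u_0\in L^2(\Omega)$ and $f\in L^2(\Omega_T)$, a \emph{weak
solution} of (\ref{eq}) is a function $u\in L^2(\Omega_T)$ such that
\begin{equation}\label{weak}
\int_{\Omega_T}\big(u\,\pa_t\varphi+(Mu+f)\,\Delta_x\varphi\big)
=-\int_\Omega u_0\,\varphi(0,\cdot)
\end{equation}
for all $\varphi\in H^1(0,T;L^2(\Omega))\cap L^2(0,T;D(\Delta_x))$ with
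$\varphi(T)=0$. There is exactly one such solution (see Section \ref{sec:lim}).
\bigskip

The $L^2(\Omega_T)$ bound for (\ref{eq}) is the classical duality estimate, cf.
\cite{PS,Pie}. Ca\~nizo, Desvillettes and Fellner \cite[Proposition 1.1]{CDF}
improved it, on smooth domains, to
\begin{equation}\label{cdf}
\|u\|_{L^p(\Omega_T)}\le C\,T^{1/p}\|u_0\|_{L^p(\Omega)}
\quad\text{if } p>2 \text{ and } C_{\frac{a+b}2,p'}\,\frac{b-a}2<1,
\end{equation}
where $C_{m,q}$ is the maximal $L^q$ regularity constant of $\pa_t-m\Delta_x$.
Versions for discrete time and for Dirichlet conditions are in \cite{Lep,BDD}.
Explicit bounds for $C_{m,q}$, independent of the domain, were obtained by
Egert, Giesselmann and Hoffmann \cite{EGH}.

The closest work on optimal exponents is that of Dong and Li \cite{DL}, which
follows Krylov \cite{Kry} and concerns $N=1$. They prove $L^p(\Omega_T)$
estimates for $|p-2|<c\sqrt{a/b}$, with $c$ an absolute constant. They also
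construct a counterexample at $p=2/(1-\sqrt{a/b})$, and leave the exact range
open. At the opposite end of the scale, conservation of mass gives a bound in
$L^\infty_tL^1_x$, while the examples of Fabes and Kenig \cite{FK} show that a
solution can be a singular measure at a given time.
\bigskip

We describe the whole range between these two ends. Set
\begin{equation}\label{crit}
k:=\frac{\sqrt b-\sqrt a}{\sqrt b+\sqrt a},\qquad
p_c:=1+\frac1k,\qquad r_c=r_c(p):=1+\frac1{k^2(p-1)} .
\end{equation}
Then $p_c>2$ is the exponent of the counterexample in \cite{DL}, and $r_c(p)>p$
exactly when $p<p_c$. Our main result is the following.

\begin{prp}\label{p1}
Let $\Omega$ be any bounded domain of $\R^N$, $T>0$, and let $M$ satisfy
(\ref{Mb}). Let $p\in\,]1,p_c[$, $u_0\in L^2(\Omega)\cap L^p(\Omega)$, and let
$u$ be the weak solution of (\ref{eq}) with $f=0$.

Then, for every measurable set $E\subset[0,T]$,
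\begin{equation}\label{end}
\int_E\|u(t)\|_{L^p(\Omega)}^p\,dt\le
C\,|E|^{1-p/r_c}\,T^{p/r_c}\,\|u_0\|_{L^p(\Omega)}^p ,
\end{equation}
where $C$ depends only on $p$ and $b/a$. In particular
$u\in L^{r_c,\infty}(0,T;L^p(\Omega))$, and for $1\le r<r_c$,
\begin{equation}\label{strong}
\|u\|_{L^r_tL^p_x}\le C(p,r,b/a)\,T^{1/r}\,\|u_0\|_{L^p(\Omega)} .
\end{equation}
\end{prp}

The case $r=p$ replaces the condition in (\ref{cdf}) by $p<p_c$. The main point
of the Proposition is the range $r>p$, whose full extent cannot be reached by
interpolating this case with the conservation of mass. For $p=2$, interpolation
gives only $r<2/k$, whereas $r_c(2)=1+1/k^2$. If $b=4a$, these exponents are $6$
and $10$.

No other pair of exponents is admissible, even for a constant initial datum:

\begin{prp}\label{p2}
Let $\Omega$ be any bounded domain of $\R^N$, $T>0$ and $0<a<b$. Assume that
$p\in\,]1,\infty]$ and $r\in[1,\infty]$ satisfy
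$$k^2\,(p-1)\,(\max\{p,r\}-1)\ge1 .$$
Then there is a coefficient $M$ satisfying (\ref{Mb}) for which the weak
solution of (\ref{eq}) with $u_0=1$, $f=0$ does not belong to $L^r_tL^p_x$.
\end{prp}

When $p\ge2$, the method also handles a forcing term and identifies the best
norm for the initial datum. The next statement extends Lemma 2.2 and Remark 2.3
of \cite{CDF}. By Proposition \ref{p2}, its condition involving $k$ is optimal.

\begin{prp}\label{p3}
Let $\Omega$, $T$, $M$ be as in Proposition \ref{p1}, and let $2\le p\le r$ with
$k^2(p-1)(r-1)<1$. Then, with $C=C(a,b,p,r)$, weak solutions of (\ref{eq})
satisfy
\begin{equation}\label{forced}
\|u\|_{L^r_tL^p_x}\le
C\big(\|e^{at\Delta_x}u_0\|_{L^r_tL^p_x}+\|f\|_{L^r_tL^p_x}\big).
\end{equation}
If $f=0$, then conversely
$\|e^{at\Delta_x}u_0\|_{L^r_tL^p_x}\le C\|u\|_{L^r_tL^p_x}$. Moreover, every test
function $\varphi$ as in (\ref{weak}) satisfies
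\begin{equation}\label{dual}
\|\Delta_x\varphi\|_{L^{r'}_tL^{p'}_x}\le
C\,\|\pa_t\varphi+M\Delta_x\varphi\|_{L^{r'}_tL^{p'}_x}.
\end{equation}
\end{prp}

For the system (\ref{rd}) we obtain bounds which hold for reactions of any
order.

\begin{prp}\label{p4}
Let $\Omega$ be smooth and bounded, and let $0<a=\min d_i<b=\max d_i$. Assume
that one of the $\beta_i-\alpha_i$ is positive and another is negative. Consider
a nonnegative weak solution $a_i\in L^2(\Omega_T)$ of (\ref{rd}), with reaction
terms in $L^1(\Omega_T)$ and initial data $a_{i0}\in L^\infty(\Omega)$.

Then $a_i\in L^{r_c,\infty}(0,T;L^p(\Omega))$ for all $p\in\,]1,p_c[$, and
$$\|a_i\|_{L^r_tL^p_x}\le C\,T^{1/r}\sum_{j=1}^n\|a_{j0}\|_{L^p(\Omega)}
\qquad(1\le r<r_c),$$
with $C$ depending only on $p$, $r$, $b/a$ and the $\alpha_j,\beta_j$.
\end{prp}

The proof of Proposition \ref{p1} starts from the function
\begin{equation}\label{phi0}
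\Phi_0(A,B):=pA^{p-1}B-(p-1)A^p .
\end{equation}
Up to a rescaling, this is one branch of Burkholder's function \cite{Bur} on
diagonal matrices. The quasiconvexity of Burkholder's function was recently
proved in \cite{Gue,Aga}, but we do not use these results. We take $\Phi_0$ as
the payoff of a control problem, with a weight in time built from $E$ as in
F.~Riesz's rising sun lemma, and we follow the value function along the
solution. The key fact is that the running payoff of an optimal path is
nonincreasing (Lemma \ref{lmon}), which controls the variation of the weight.

The examples in Proposition \ref{p2} are staircase laminates, as in
\cite{AFS,DL}. To capture the mixed norm, all points of space share the same
splittings in time, while each point moves between two rays. We turn laminates
into solutions by using rapidly increasing frequencies, an idea of Bourgain
\cite{Bou}.

\begin{rem}
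For $p<2$, estimate (\ref{strong}) extends the solution operator to all of
$L^p(\Omega)$. Our optimality statements concern the exponents for (\ref{eq}).
We do not claim that the constants are the best ones, or that Proposition
\ref{p4} is optimal for the particular system (\ref{rd}). For the forced problem
we only treat $r\ge p\ge2$ and the dual range.
\end{rem}

Section \ref{s2} contains the Proof of Proposition \ref{p1}. The examples are
built in Section \ref{s3}, and Propositions \ref{p3} and \ref{p4} are proved in
Section \ref{s4}.

\section{An endpoint estimate for parabolic problems with rough coefficients}
\label{s2}

We first replace $\Omega$ by a finite set $X$ with masses $m_x>0$, and
$\Delta_x$ by
\begin{equation}\label{L}
(Lz)_x=\sum_{y\in X}q_{xy}(z_y-z_x),\qquad q_{xy}\ge0,\quad
m_xq_{xy}=m_yq_{yx}.
\end{equation}
We write $\la z\ra=\sum_x m_xz_x$. Products and functions of vectors are taken
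componentwise. Thus $\la z\,L\tilde z\ra=\la\tilde z\,Lz\ra$ and
$\la z\,Lz\ra\le0$.

\subsection{An auxiliary control problem}

In this subsection $p>1$, $p\ne2$, and $\eps\in\,]0,1]$. For $A\ge0$ and
$B\in\R$, let
$$\Phi(A,B):=\Phi_0(A,B)-\eps\big(A^{p+1}-(p-2)A\big).$$
Denoting partial derivatives by subscripts, we have for $A>0$
\begin{align}
\Phi_A&=p(p-1)A^{p-2}(B-A)-\eps(p+1)A^p+\eps(p-2),\label{phiA}\\
\Phi_{AA}&=-p(p-1)A^{p-3}g,\qquad
g:=(p-1)A+\eps\tfrac{p+1}{p-1}A^2-(p-2)B,\nonumber
\end{align}
and therefore
\begin{equation}\label{R}
R:=(p-2)\Phi_A-A\Phi_{AA}=p(p-1)A^{p-1}+2\eps(p+1)A^p+\eps(p-2)^2>0 .
\end{equation}
The region of strict concavity in $A$ is
$$G:=\{A>0,\ g>0\}=\{A>\lambda(B)\},$$
where $\lambda$ is continuous and $0\le\lambda(B)\le C|B|$. For $A<\lambda(B)$
we replace $\Phi(\cdot,B)$ by its tangent at $\lambda(B)$, that is, we set
$$\Psi(A,B):=\Phi(A,B)-\int_A^\infty(\sigma-A)\,
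\big(\Phi_{AA}(\sigma,B)\big)_+\,d\sigma .$$
Then $\Psi$ is concave in $A$ and equals $\Phi$ on $G$. Since $\sigma^{p-2}$ is
integrable at $0$, both $\Psi$ and $\Psi_B$ are continuous on
$[0,\infty[\,\times\R$, and
\begin{equation}\label{growth}
\Phi-C|B|^p\le\Psi\le\Phi,\qquad|\Psi_B|\le C(A^{p-1}+|B|^{p-1}).
\end{equation}

Let $\Gamma(B):=\sup_{A>0}\Phi_A(A,B)$. The map $(A,B)\mapsto(\Phi_A(A,B),B)$ is
a diffeomorphism from $G$ onto the open set $G^*:=\{(Z,B):Z<\Gamma(B)\}$. If
$(Z,B)\in G^*$ has preimage $(A,B)$, then $A$ is the only maximizer of
$\sigma\mapsto\Psi(\sigma,B)-Z\sigma$ on $[0,\infty[$. Letting $A\to0$ in
(\ref{phiA}), we see that
\begin{equation}\label{Gamma}
\Gamma(B)=+\infty\ \text{ if } p<2,\ B>0;\qquad
\Gamma(B)>0\ \text{ if } p>2,\ B\in\R .
\end{equation}

Given $t\in[0,T[$, $z\in\R^X$ and a nonincreasing, right-continuous step
function $\omega:[t,T[\,\to\,]0,1]$, we define
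\begin{equation}\label{V}
V(t,z,\omega):=\sup_A\int_t^T\omega(s)\,\la\Psi(A(s),B(s))\ra\,ds,
\qquad B(s):=z+\int_t^sLA .
\end{equation}
The supremum is over all nonnegative controls $A\in L^{p+1}(t,T;\R^X)$. We begin
with Pontryagin's principle for this problem.

\begin{lem}\label{lpmp}
The supremum in (\ref{V}) is attained. Given a maximizer $A$, define $Z$ by
\begin{equation}\label{Z}
\omega(s)Z(s)=-\int_s^T\omega\;L\Psi_B(A,B).
\end{equation}
Then for a.e. $s$ and every $x$, the number $A_x(s)$ maximizes
$\sigma\mapsto\Psi(\sigma,B_x(s))-Z_x(s)\sigma$ on $[0,\infty[$. Moreover,
maximizers are bounded in $L^\infty$, uniformly in $(t,z,\omega)$ as long as $z$
and $1/\omega$ stay bounded.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lpmp}]
Write $\|A\|$ for the $L^{p+1}$ norm. Since $|B|\le|z|+C\|A\|$, the payoff is at
most $C(1+\|A\|^p)-c\|A\|^{p+1}$. The payoff of $A=0$ is at least $-C$. Hence a
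maximizing sequence is bounded, and along a subsequence $A_n\rightharpoonup A$
weakly and $B_n\to B$ uniformly. By (\ref{growth}), replacing $B_n$ by $B$
changes the payoff by $o(1)$. With $B$ frozen, the payoff is concave and
continuous in the control, hence weakly upper semicontinuous. So $A$ is a
maximizer.

Let $s$ be a continuity point of $\omega$ and a Lebesgue point of $A$, $A^{p+1}$
and $\Psi(A,B)$. Replace $A$ by a constant vector $A^*\ge0$ on $[s,s+h]$. Then
$B$ changes by $O(h)$ everywhere, and by $hL(A^*-A(s))+o(h)$ on $[s+h,T]$. By
the symmetry of $L$, the payoff changes by
$$h\,\omega(s)\,\big\la\Psi(A^*,B(s))-\Psi(A(s),B(s))-Z(s)(A^*-A(s))\big\ra+o(h).$$
This must be nonpositive, which gives the maximum condition. Finally, the bound
on $\|A\|$ bounds $B$ and $Z$. The inequality $\Psi(A,B)-ZA\ge\Psi(0,B)$ then
bounds $A$ pointwise.
\end{proof}

The next Lemma is the central step of the proof.

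\begin{lem}\label{lmon}
If $p<2$, assume that all components of $z$ are positive. Let $\omega$ be
constant on $[t,t_1[$, and let $A$ be a maximizer in (\ref{V}).

Then, after modification on a null set, $A$ is smooth on $[t,t_1[$. On this
interval $(A_x,B_x)\in G$ for all $x$, $Z=\Phi_A(A,B)$, and
$$H(s):=\la\Phi(A(s),B(s))\ra\quad\text{is nonincreasing.}$$
Moreover, with $C_p$ depending only on $p$,
\begin{equation}\label{Vb}
V(t,z,\omega)\le\la z_+^p+C_p\,\eps\ra\int_t^T\omega .
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lmon}]
Step 1: The equation for $A$. Let $I$ be the closure of an interval on which
$\omega$ is constant, and extend $Z$ by continuity from its interior to $I$.
Call $s\in I$ \emph{regular} if $(Z_x(s),B_x(s))\in G^*$ for all $x$. Regular
times form an open subset of $I$. On this subset, Lemma \ref{lpmp} shows that
$A$ is a smooth function of $(Z,B)$, that $(A_x,B_x)\in G$, and that
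$$Z=\Phi_A(A,B),\qquad B'=LA,\qquad Z'=pL(A^{p-1}).$$
Differentiating the first identity gives
\begin{equation}\label{EL}
\Phi_{AA}\,A'=pL(A^{p-1})-p(p-1)A^{p-2}LA=p(p-1)(p-2)\,D,
\end{equation}
where, by Taylor's formula,
$$D_x=\sum_yq_{xy}\int_{A_x}^{A_y}(A_y-\sigma)\,\sigma^{p-3}\,d\sigma\ \ge0 .$$
In other words,
\begin{equation}\label{Ap}
A'=(2-p)\,A^{3-p}D/g .
\end{equation}

Step 2: Propagation of regularity. We travel through $I$ forward if $p<2$ and
backward if $p>2$, and denote by a dot the derivative in that direction. We
claim that if the starting time is regular, then all of $I$ is regular.

Consider the maximal interval of regular times containing the starting time. On
it $\dot A\ge0$ by (\ref{Ap}), so all the $A_x$ stay between two positive
constants. Consequently
$$D_x\ge c\sum_yq_{xy}(A_y-A_x)^2\ge c'(LA)_x^2 .$$
Since $\pa g/\pa A\ge p-1$, the function $g_x=g(A_x,B_x)$ satisfies
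$$\dot g_x\ge c\,\frac{(LA)_x^2}{g_x}-C\,|(LA)_x|\ge-C'g_x .$$
Thus $g_x$ stays away from $0$. Hence $(A_x,B_x)$ stays in a compact subset of
$G$, and $(Z_x,B_x)$ in a compact subset of $G^*$. The maximal interval is
therefore closed as well as open in $I$, and the claim follows.

If $p<2$, the time $t$ is regular by (\ref{Gamma}), and so is all of $[t,t_1]$.
If $p>2$, the time $T$ is regular, because $Z(T)=0<\Gamma(B(T))$. When we cross
a jump of $\omega$ backward, $Z$ is multiplied by a number in $]0,1]$, since
$\omega Z$ is continuous and $\omega$ is nonincreasing. As $\Gamma>0$, this
preserves the inequality $Z<\Gamma(B)$. After finitely many applications of the
claim, we find again that all of $[t,t_1]$ is regular.
\smallskip

Step 3: Monotonicity. On $[t,t_1[$ we have
$H'=\la\Phi_AA'\ra+p\la A^{p-1}LA\ra$. By (\ref{EL}) and the symmetry of $L$,
$$\la A\,\Phi_{AA}A'\ra=-p(p-2)\la A^{p-1}LA\ra .$$
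Hence $(p-2)H'=\la RA'\ra$, with $R$ as in (\ref{R}). Now (\ref{Ap}) gives
$$H'=-\la R\,A^{3-p}D/g\ra\le0 .$$

Step 4: Proof of (\ref{Vb}). Young's inequality gives
$\Phi(A,B)\le B_+^p+C_p\eps$. If $\omega$ is constant, (\ref{Vb}) therefore
follows from $H(s)\le H(t)$ and $B(t)=z$. A general $\omega$ is a positive
combination of indicator functions of intervals $[t,\tau[$. We apply the
constant case to each of them, with $\tau$ in place of $T$.
\end{proof}

\subsection{A pointwise inequality}

Let $1<p<p_c$ and $p<\rho\le r_c$. A linear change of the time variable
multiplies $M$ and $f$ by a constant and leaves $k$ unchanged. We may therefore
assume that
\begin{equation}\label{norm}
\sqrt a=(1-k)\sqrt{1-1/\rho},\qquad\sqrt b=(1+k)\sqrt{1-1/\rho}.
\end{equation}
For $\sigma\in\{p,\rho\}$, $M\in[a,b]$ and $f\in\R$ we set
$$P_\sigma:=\frac p\sigma\,\Phi(A,B)+\Phi_A(A,B)\,(MB+f-A).$$

\begin{lem}\label{lalg}
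Let $p\ne2$ and $(A,B)\in G$.
\begin{description}
\item[(i)] If $f=0$ and $B>0$, then $P_p\ge cB^p-o(1)$ and $P_\rho\ge-o(1)$.
\item[(ii)] If $p>2$ and $\rho<r_c$, then $P_\sigma\ge cB_+^p-C|f|^p-o(1)$ for
$\sigma\in\{p,\rho\}$.
\end{description}
Here $o(1)\to0$ as $\eps\to0$, uniformly in $A$, $M$ and bounded $B$, $f$. The
constants $c,C>0$ depend only on $p,\rho,k$. They can be chosen uniformly as
$(p,\rho)\to(2,\rho_0)$, where $2<\rho_0\le r_c(2)$ in (i) and $2<\rho_0<r_c(2)$
in (ii).
\end{lem}

\begin{proof}[Proof of Lemma \ref{lalg}]
The coefficient of $\eps$ in $P_\sigma$ has leading term
$(p+1-p/\sigma)A^{p+1}$, and is bounded below when $B$ and $f$ are bounded.
Computing the other terms, we get
\begin{equation}\label{PQ}
P_\sigma\ge p(p-1)A^{p-2}\big(Q_\sigma+(B-A)f\big)-O(\eps),
\end{equation}
with equality and no error term when $\eps=0$. Here, with
$\xi_\sigma=(1-1/\sigma)^{1/2}$ and $\zeta_\sigma=(\sigma(p-1))^{-1/2}$,
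\begin{align}
Q_\sigma&=\xi_\sigma^2A^2-(M+1-p'/\sigma)AB+MB^2\label{Q1}\\
&=\big(\xi_\sigma A-\sqrt M B\big)^2
+\big(\zeta_\sigma^2-(\sqrt M-\xi_\sigma)^2\big)AB .\label{Q2}
\end{align}
Let $I_\sigma=[\xi_\sigma-\zeta_\sigma,\xi_\sigma+\zeta_\sigma]$. The condition
$\rho\le r_c$ says that
$$\zeta_\rho/\xi_\rho=\big((\rho-1)(p-1)\big)^{-1/2}\ge k .$$
By (\ref{norm}), the interval $[\sqrt a,\sqrt b]$ is thus contained in $I_\rho$,
and in its interior if $\rho<r_c$. In turn, $I_\rho$ lies in the interior of
$I_p$. Indeed $\xi_\sigma-\zeta_\sigma$ is strictly increasing in $\sigma$, and
the Cauchy--Schwarz inequality gives $\xi_\sigma+\zeta_\sigma\le\sqrt{p'}$, with
equality only for $\sigma=p$.

For $B\ge0$, formula (\ref{Q2}) now gives $Q_\rho\ge0$. It also gives
$Q_\sigma\ge c(A^2+B^2)$ when $\sigma=p$, and when $\sigma=\rho<r_c$. If $B<0$
and $p>2$, the last inequality follows from (\ref{Q1}), because $p'<\sigma$.

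In case (ii), Young's inequality then yields
$$A^{p-2}\big(Q_\sigma+(B-A)f\big)\ge\tfrac c2A^{p-2}(A^2+B^2)-C|f|^p .$$
In both cases it remains to check that, on $G$,
$$A^{p-2}(A^2+B^2)\ge e^{-1}B_+^p-o(1).$$
For $p<2$, the left-hand side is at least $(A^2+B^2)^{p/2}$. For $p>2$ and
$B>0$, we use $A>\lambda(B)\ge\frac{p-2}{p-1}B-O(\eps)$ and
$(\frac{p-2}{p-1})^{p-2}\ge e^{-1}$. The uniformity near $p=2$ follows from the
continuity of $Q_\sigma$ in the parameters.
\end{proof}

\subsection{The estimate on a finite set}

For $E\subset[0,T]$ we use the one-sided maximal function
$$\mu_E(t):=\sup_{s>t}\frac{|E\cap[t,s]|}{s-t}.$$

\begin{lem}\label{ldisc}
Let $M:[0,T]\to[a,b]^X$ and $f:[0,T]\to\R^X$ be continuous, and let
$u'=L(Mu+f)$, $u(0)=u_0$. Let $E\subset[0,T]$ be a finite union of closed
intervals of positive length. Let $1<p<p_c$, $p<\rho\le r_c$, and
$\gamma:=1-p/\rho$.
\begin{description}
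\item[(i)] If $f=0$ and $\rho=r_c$, then
$$\int_E\la|u|^p\ra\le C(p,k)\,|E|^\gamma\,T^{1-\gamma}\la|u_0|^p\ra .$$
\item[(ii)] If $u_0=0$, $p\ge2$ and $\rho<r_c$, then
$$\int_E\la|u|^p\ra\le C(a,b,p,\rho)\int_0^T\mu_E^\gamma\,\la|f|^p\ra .$$
\end{description}
\end{lem}

\begin{proof}[Proof of Lemma \ref{ldisc}]
We may assume (\ref{norm}), and that $T=\max E$. We may also assume $p\neq2$:
the case $p=2$ follows by letting $p\downarrow2$, thanks to the uniformity in
Lemma \ref{lalg}. In (i) the equation preserves order and strict positivity.
Replacing $u_0$ by $|u_0|+\eta$ and letting $\eta\downarrow0$ at the end, we may
assume $u>0$. In (ii) it suffices to estimate $u_+$, since $(u,f)$ can be
changed into $(-u,-f)$.
\smallskip

Step 1: The weights. For $t<T$, let $W_t$ be the right derivative of the least
concave majorant of $s\mapsto|E\cap[t,s]|$ on $[t,T]$. It is a nonincreasing
step function, bounded above by $1$ and below by a positive constant independent
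of $t$. Also $W_t(t)=\mu_E(t)$ and $\int_0^TW_0=|E|$.

We can split $[0,T]$ into finitely many intervals $[t',t'']$ with the following
property. There is $t_1\ge t''$ such that, for all $t\in[t',t'']$,
$$W_t=\mu_E(t)\ \text{ on }[t,t_1[,\qquad W_t=W_{t_1}\ \text{ on }[t_1,T[,$$
and one of two cases occurs:
\begin{description}
\item[(a)] $[t',t'']$ is a component of $E$, $t_1=t''$, and $\mu_E=1$ on
$[t',t''[$;
\item[(b)] $]t',t''[$ does not meet $E$, $t_1>t''$, and
$\mu_E(t)=\mathrm{const}/(t_1-t)$.
\end{description}
Case (a) is clear. On a gap of $E$, the supremum defining $\mu_E(t)$ is attained
at the right endpoint $s_j$ of a later component. So $\mu_E$ is the maximum of
finitely many functions $c_j/(s_j-t)$, any two of which cross at most once. We
cut the gap at the crossings and take for $t_1$ the maximizing $s_j$. The
majorant is then affine on $[t,t_1]$ and touches the graph at $t_1$, which gives
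(b).
\smallskip

Step 2: The value function along the solution. Put
$$U(t):=V(t,u(t),W_t^\gamma),\qquad U(T):=0,\qquad w:=\mu_E^\gamma .$$
By Lemma \ref{lpmp}, we can restrict the supremum to controls bounded by a
constant independent of $t$. We regard these controls as defined on $[0,T]$, and
write $J_A(t)$ for the payoff of $A$ in the problem defining $U(t)$. By Step 1
and (\ref{growth}), the functions $J_A$ are uniformly Lipschitz. Hence
$U=\sup_AJ_A$ is Lipschitz.

Let $t\in\,]t',t''[$ be a point where $U$ is differentiable. Let $A$ be a
maximizer for $U(t)$, with $B$, $Z$, $H$ as in Lemma \ref{lmon}. Extend $A$ by
the constant $A(t)$ to earlier times, and extend $B$ so that $B'=LA$. Then
$$J_A(\tau)=\int_\tau^TW_\tau^\gamma(s)\,
\big\la\Psi\big(A(s),B(s)+u(\tau)-B(\tau)\big)\big\ra\,ds .$$
At $\tau=t$, the function $u-B$ vanishes and has derivative $L(Mu+f-A)(t)$. So
$J_A$ is differentiable at $t$. Since $J_A\le U$ with equality at $t$, we have
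$U'(t)=J_A'(t)$. Using (\ref{Z}), we obtain
$$-U'(t)=w(t)H(t)+w(t)\,\big\la Z\,(Mu+f-A)\big\ra(t)-w'(t)\int_t^{t_1}H(s)\,ds .$$
In case (a), $w=1$ and $w'=0$. In case (b), $w'=\gamma w/(t_1-t)$, and Lemma
\ref{lmon} gives
$$w'(t)\int_t^{t_1}H(s)\,ds\le\gamma\,w(t)H(t).$$
Recall that $Z(t)=\Phi_A(A(t),u(t))$ and $1-\gamma=p/\rho$. We conclude that
\begin{equation}\label{di}
-U'=\la P_p\ra\ \text{ a.e. on }E,\qquad
-U'\ge w\,\la P_\rho\ra\ \text{ a.e. outside }E,
\end{equation}
where $P_p$ and $P_\rho$ are evaluated at the points $(A_x(t),u_x(t))\in G$.
\smallskip

Step 3: Conclusion. By (\ref{Vb}) and H\"older's inequality,
$$-\int_0^TU'=U(0)\le\la(u_0)_+^p+C_p\eps\ra\,|E|^\gamma T^{1-\gamma}.$$
We insert (\ref{di}), apply Lemma \ref{lalg} and let $\eps\to0$. This is allowed
because $u$ and $f$ are bounded and independent of $\eps$. Both (i) and (ii)
follow.
\end{proof}

\subsection{Passage to the limit}\label{sec:lim}

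We recall why (\ref{eq}) is well posed. For $m=\frac{a+b}2$, the solution of
$\pa_t\varphi+m\Delta_x\varphi=\psi$, $\varphi(T)=0$, satisfies
$m\|\Delta_x\varphi\|_{L^2(\Omega_T)}\le\|\psi\|_{L^2(\Omega_T)}$. This uses only
that $-\Delta_x$ is self-adjoint and nonnegative. Since
$|M-m|\le\frac{b-a}2<m$, a Neumann series shows that $\pa_t+M\Delta_x$ is an
isomorphism from the space of test functions onto $L^2(\Omega_T)$; cf.
\cite[Lemma 2.2]{CDF}. By duality, (\ref{weak}) has a unique solution, which is
bounded in $L^2(\Omega_T)$ uniformly in $M$.

\begin{lem}\label{llim}
Both estimates of Lemma \ref{ldisc} hold, with the same constants, for weak
solutions of (\ref{eq}) with $u_0\in L^2\cap L^p(\Omega)$ and
$f\in L^2\cap L^p(\Omega_T)$, if $\la\cdot\ra$ is read as $\int_\Omega$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{llim}]
Let $X_n$ be the partition of $\Omega$ by the dyadic cubes of side $2^{-n}$,
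with null cells discarded, and let $\Pi_n$ be the averaging operator over these
cells. For $h>0$, the operator $e^{h\Delta_x}$ is symmetric, preserves
positivity and fixes constants. Hence
$$L_{n,h}:=h^{-1}\,\Pi_n(e^{h\Delta_x}-1)\Pi_n$$
has the form (\ref{L}) on $X_n$, the masses being the volumes of the cells.

Choose $M_n$ and $f_n$ continuous in $t$ and constant on cells, with
$a\le M_n\le b$, $M_n\to M$ a.e., and $f_n\to f$ in $L^2\cap L^p$ (we take
$f_n=0$ if $f=0$). Let $u_{n,h}$ be the corresponding solution with datum
$\Pi_nu_0$. With $v=\int_0^T(M_nu_{n,h}+f_n)\,dt$, we have
$$\int_0^T\big\la(u_{n,h}-\Pi_nu_0)(M_nu_{n,h}+f_n)\big\ra
=\tfrac12\la v\,L_{n,h}v\ra\le0 .$$
So $u_{n,h}$ is bounded in $L^2(\Omega_T)$, uniformly in $n$ and $h$.

The function $u_{n,h}$ satisfies (\ref{weak}) with $L_{n,h}$, $M_n$, $f_n$ and
$\Pi_nu_0$. For any test function, $L_{n,h}\varphi\to\Delta_x\varphi$ in
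$L^2(\Omega_T)$ when first $n\to\infty$ and then $h\to0$. Taking weak limits
along subsequences in this order, we obtain the weak solution of (\ref{eq}). The
left-hand sides in Lemma \ref{ldisc} are weakly lower semicontinuous, and the
right-hand sides converge.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Lemma \ref{llim} gives (\ref{end}) for finite unions of intervals. In particular
$\|u(t)\|_{L^p}^p$ is integrable, and (\ref{end}) extends to measurable sets by
approximation. Taking for $E$ a superlevel set, we find
$$\big|\{t:\|u(t)\|_{L^p}>\tau\}\big|\le
T\min\big\{1,\ C^{r_c/p}(\|u_0\|_{L^p}/\tau)^{r_c}\big\}.$$
Integration against $r\tau^{r-1}d\tau$ gives (\ref{strong}).
\end{proof}

\section{Optimality of the exponents}\label{s3}

Split the coordinates $\theta_1,\dots,\theta_n$ of the torus
$\T^n=(\R/\mathbb Z)^n$ into \emph{time variables} $s=(\theta_j)_{j\in S}$ and
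\emph{space variables} $y=(\theta_j)_{j\in Y}$. We call \emph{laminate} a pair
of functions on $\T^n$ of the form
$$A=A_0+\sum_{j\in S}e_j,\qquad B=1+\sum_{j\in Y}e_j,
\qquad\text{with}\quad aB\le A\le bB .$$
Here $A_0\in\,]a,b[$ is a constant, and $e_j$ is a bounded function of
$\theta_1,\dots,\theta_j$ with mean zero in $\theta_j$. Note that $B\ge0$. We
write $\|B\|_{r,p}$ for the norm in $L^r_sL^p_y$.

\begin{lem}\label{ltr}
Let $1\le p,r<\infty$. There is $c=c(\Omega,T,p,r)>0$ with the following
property. For every laminate there is a smooth $M$ satisfying (\ref{Mb}) such
that the solution of (\ref{eq}) with $u_0=1$, $f=0$ satisfies
$\|u\|_{L^r_tL^p_x}\ge c\,\|B\|_{r,p}$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{ltr}]
Convolution with a product of Fej\'er kernels preserves laminates, and changes
$\|B\|_{r,p}$ as little as we wish. So we may assume that the $e_j$ are
trigonometric polynomials. Choose trigonometric polynomials
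$v_j(\theta_1,\dots,\theta_j)$ with $\pa_jv_j=e_j$ for $j\in S$ and
$\pa_j^2v_j=e_j$ for $j\in Y$.

Fix $\eta\in C_c^\infty(]0,T[\times\Omega)$ with $0\le\eta\le\frac12$ and
$\eta=\frac12$ on a box $I\times K$. For a large integer $\ell$, let
$\theta_j(t,x)=\ell^{2j}t$ if $j\in S$ and $\theta_j(t,x)=\ell^jx_1$ if
$j\in Y$. Define
$$v:=A_0t+\eta\sum_{j=1}^n\ell^{-2j}v_j(\theta(t,x)),\qquad u:=1+\Delta_xv .$$
Differentiating, we get, uniformly on $\Omega_T$,
$$(\pa_tv,u)=(1-\eta)(A_0,1)+\eta\,(A,B)(\theta(t,x))+O(1/\ell).$$
The point $(A_0,1)$ is interior to the convex cone $\{aB\le A\le bB\}$, and
$1-\eta\ge\frac12$. Hence for large $\ell$ we have $u>0$ and
$M:=\pa_tv/u\in\,]a,b[$. Since $\pa_tu=\Delta_x(Mu)$ and $v-A_0t$ has compact
support, $u$ is the weak solution with $u_0=1$.

On $I\times K$ we have $u\ge\frac12B(\theta(t,x))$ for large $\ell$. For a
continuous function $F$ on $\T^n$, the mean of $F(s,y(x))$ over $x\in K$ tends
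to $\int F(s,y)\,dy$ as $\ell\to\infty$, uniformly in $s$. This is immediate for
characters and follows in general by density. The same holds for means over
$t\in I$. Therefore the $L^r(I;L^p(K))$ norm of $B(\theta(t,x))$ tends to
$|I|^{1/r}|K|^{1/p}\|B\|_{r,p}$.
\end{proof}

\begin{lem}\label{llam}
If $1<p\le p_c$ and $r=r_c(p)$, there are laminates with $\|B\|_{r,p}$
arbitrarily large. There are also laminates with $\|B\|_{1,p_c}$ arbitrarily
large.
\end{lem}

\begin{proof}[Proof of Lemma \ref{llam}]
Multiplying $A$, $a$, $b$ by a constant, we assume (\ref{norm}) with $\rho=r$.
Let $m_\pm=1\pm k$, $M_-=a$ and $M_+=b$. Since $k(p-1)\le1\le k(r-1)$, we have
$$a<m_-<m_+\le b,\qquad\Phi_0(m_-,1)>0,\qquad\Phi_0(m_+,1)\ge0 .$$
The two weak inequalities are strict if $p<p_c$, and both are equalities if
$p=p_c$. By (\ref{Q2}), $Q_r$ vanishes when $A=m_\pm B$ and $M=M_\pm$. The
identity (\ref{PQ}) for $\eps=0$, which holds for all $p>1$, then reads
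\begin{equation}\label{ray}
\pa_A\Phi_0(A,B)\,(A-M_\pm B)=\frac pr\,\Phi_0(A,B)
\quad\text{on the ray }A=m_\pm B>0 .
\end{equation}

Let $h>0$ be small and $n=\lfloor h^{-2}\rfloor$. We start from
$(A_0,B_0)=(m_-,1)$ and perform $n$ rounds. Round $j$ uses a new time variable
$s_j$ and then a new space variable $y_j$. It acts as follows on a point of the
ray $A=m_\pm B$.
\begin{description}
\item[Time splitting.] If $s_j\in[0,\frac h{1+h}[$, replace $A$ by $M_\pm B$ and
stop: nothing is changed afterwards. Otherwise replace $A$ by $A+h(A-M_\pm B)$.
The change has mean zero in $s_j$.
\item[Space splitting.] If we have not stopped, then $m_-\le A/B\le m_+$, since
$h$ is small. According to the value of $y_j$, replace $B$ by $A/m_-$ or by
$A/m_+$, in the proportions that preserve its mean.
\end{description}
The result is a laminate. The round at which we stop depends only on $s$. If we
have not stopped during the first $j$ rounds, the current pair is a function
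$(A_j,B_j)$ of $y$ alone.

By (\ref{ray}) and homogeneity, a time splitting that does not stop multiplies
$\Phi_0$ by $1+hp/r+O(h^2)$. (If $p=p_c$, the points of the ray $A=m_+B$ do not
move, and $\Phi_0=0$ there.) A space splitting preserves the mean of $\Phi_0$,
which is affine in $B$. Since $\Phi_0(A,B)\le B^p$ and $nh^2\le1$, we get
$$\int B_j^p\,dy\ge\int\Phi_0(A_j,B_j)\,dy\ge c\,e^{jhp/r},\qquad0\le j\le n,$$
with $c$ independent of $h$. The set of $s$ for which we stop in round $j+1$ has
measure $h(1+h)^{-j-1}\ge\frac h2e^{-jh}$, and on it the final $B$ equals $B_j$.
Summing over $j<n$ gives $\|B\|_{r,p}^r\ge c'nh$, which tends to infinity as
$h\to0$.

Finally let $p=p_c$, so that $r=p$. Put $n$ new space variables
$\sigma=(\sigma_1,\dots,\sigma_n)$ before all the others, and consider
$(A,B)(s+\sigma,y)$. This is again a laminate. For every fixed $s$, the norm of
its second component in $L^p_{\sigma,y}$ is $\|B\|_{p,p}$.
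\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
By H\"older's inequality, it suffices to treat the pairs $(r,p)$ of Lemma
\ref{llam}. The set $\mathcal M$ of coefficients satisfying (\ref{Mb}) is
complete for the $L^1(\Omega_T)$ distance. Let $u_M$ be the solution with
$u_0=1$, $f=0$, and set
$$\mathcal M_j:=\{M\in\mathcal M:\ \|u_M\|_{L^r_tL^p_x}\le j\}.$$
If $M_n\to M$ in $\mathcal M$, then $u_{M_n}\rightharpoonup u_M$ in
$L^2(\Omega_T)$, by the uniform $L^2$ bound and uniqueness. Hence $\mathcal M_j$
is closed.

Now apply Lemmas \ref{ltr} and \ref{llam} with a small $\tau>0$ in place of $T$.
They show that any $M\in\mathcal M$ can be changed on $[0,\tau]\times\Omega$ so
as to leave $\mathcal M_j$. Thus $\mathcal M_j$ has empty interior. By Baire's
theorem, some $M\in\mathcal M$ lies in none of the $\mathcal M_j$.
\end{proof}

\section{Extensions: Forcing terms and reversible chemistry}\label{s4}

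\begin{proof}[Proof of Proposition \ref{p3}]
Assume first that $u_0=0$ and $f\in L^r_tL^p_x$. Choose $\rho\in\,]r,r_c[$ and
let $\gamma=1-p/\rho$. Write $Y(t)=\|u(t)\|_{L^p}^p$ and
$F(t)=\|f(t)\|_{L^p}^p$, and denote decreasing rearrangements by a star.

The rising sun lemma gives $|\{\mu_E>\tau\}|\le|E|/\tau$, so that
$\mu_E^*(s)\le\min\{1,|E|/s\}$. By Lemma \ref{llim} and the Hardy--Littlewood
rearrangement inequality,
$$\int_EY\le C\int_0^\infty\min\{1,|E|/s\}^\gamma\,F^*(s)\,ds .$$
By approximation this holds for all measurable $E\subset[0,T]$. If $r=p$, we
take $E=[0,T]$ and obtain (\ref{forced}). If $r>p$, we take the supremum over
sets of measure $\tau$ and obtain
$$Y^*(\tau)\le C\int_0^\infty\min\{1,s^{-\gamma}\}\,F^*(\tau s)\,ds .$$
Minkowski's inequality then gives
$$\|Y\|_{L^{r/p}}\le C\,\|F\|_{L^{r/p}}
\int_0^\infty\min\{1,s^{-\gamma}\}\,s^{-p/r}\,ds .$$
The integral is finite because $p<r<\rho$. This proves (\ref{forced}) when
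$u_0=0$.

For general $u_0$, let $\bar u=e^{at\Delta_x}u_0$. Then $u-\bar u$ solves
(\ref{eq}) with zero datum and forcing term $f+(M-a)\bar u$, which gives
(\ref{forced}). If $f=0$, the same difference solves (\ref{eq}) with the
constant coefficient $a$ and forcing term $(M-a)u$. This gives the converse
inequality.

Finally, for $u_0=0$ and any $f\in L^r_tL^p_x$, (\ref{weak}) and (\ref{forced})
yield
$$\Big|\int_{\Omega_T}f\,\Delta_x\varphi\Big|
=\Big|\int_{\Omega_T}u\,(\pa_t\varphi+M\Delta_x\varphi)\Big|
\le C\|f\|_{L^r_tL^p_x}\|\pa_t\varphi+M\Delta_x\varphi\|_{L^{r'}_tL^{p'}_x}.$$
Taking the supremum over $f$ proves (\ref{dual}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p4}]
We use the reduction of \cite{CDF}. The sign assumption provides $c_i>0$ with
$\sum c_i(\beta_i-\alpha_i)=0$. Let $u=\sum c_ia_i$ and $M=\sum c_id_ia_i/u$,
with $M=a$ where $u=0$. Then (\ref{Mb}) holds. Summing the equations, we get
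(\ref{weak}) with $f=0$ for smooth test functions satisfying the Neumann
condition, and by density for all test functions. Since $0\le a_i\le u/c_i$, the
result follows from Proposition \ref{p1}.
\end{proof}

\end{document}
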